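# Polynomial-Time Tâtonnement for Linear Fisher Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

In tâtonnement, each seller moves her price in response to the demand for her own item. For linear Fisher markets, the known guarantees for such processes need a number of rounds polynomial in $1/\epsilon$ to reach price error $\epsilon$, while centralized algorithms need time polynomial in $\log(1/\epsilon)$. We close this exponential gap. In our process, sellers take turns offering a small discount, and a small part of the current orders is periodically settled. The process is deterministic, allows buyers to break ties arbitrarily, and reaches error $\epsilon$ in a number of rounds polynomial in the input size and $\log(1/\epsilon)$. With rational data, each seller then finds her exact equilibrium price by rounding her own price. If a seller sees only her total demand at the buyers' original budgets, the bound also depends polynomially on the ratio of the budgets. The convergence bound extends to quasi-linear markets. We also show that unmodified multiplicative tâtonnement needs $\Omega(1/\epsilon)$ rounds in the worst case, but only $O(\log(1/\epsilon))$ rounds when valuations are randomly perturbed.

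## 1 Introduction

A *market equilibrium* consists of prices at which the bundles chosen by the buyers exactly exhaust the supply. We study the *linear Fisher market* (LFM), in which $n$ buyers with fixed budgets and additive utilities compete for $m$ divisible items.

A planner who knows the utilities can compute an equilibrium of an LFM in polynomial time (Devanur et al. 2008; Orlin 2010). A market has no such planner. The classical account of how it finds prices is Walras's *tâtonnement*, in which each seller raises her price when her item is overdemanded and lowers it otherwise. Can a process of this kind also run in polynomial time?

Linear utilities make the question hard, because an arbitrarily small price change can redirect a whole budget. Nan, Gao, and Kroer (2025) proved that tâtonnement nevertheless approaches the equilibrium. They view it as subgradient descent on the dual Eisenberg–Gale program

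$$\min_{p>0}\ \sum_j p_j+\sum_i B_i\max_j\log\frac{v_{ij}}{p_j},$$

where $B_i$ is a budget and $v_{ij}$ a valuation, and obtain price error $\epsilon$ in $\tilde O(\epsilon^{-2})$ rounds. Chen, Jiang, and So (2025) reduce this to $\tilde O(\epsilon^{-1})$ with smoothing and momentum. Both bounds are exponential in the number of correct digits.

**Contributions.** Our main result is a decentralized process, *tâtonnement with settlement*, whose running time is polynomial in the number of correct digits. In every LFM, all prices posted after

$$O\big(\kappa^2m^{10}(L+\log(1/\epsilon))^4\big)$$

rounds are within a factor $e^{\pm\epsilon}$ of equilibrium (Theorem 1 and Corollary 1). Here $L$ is logarithmic in the market data, and $\kappa$ depends on what sellers observe.

- If a seller sees only the total demand for her item, then $\kappa$ bounds the total budget divided by the smallest budget. For equal incomes, $\kappa=n$.
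- If buyers keep track of their unsettled money, or sellers see individual unsplit orders, then $\kappa=2n$ for arbitrary budgets.

The proof shows that a coarse solution, found by ordinary subgradient steps, identifies a fixed fraction of the spending that can safely be settled. The unsettled money therefore shrinks geometrically, and the jumps in demand shrink with it.

We also study the classical multiplicative rule. On one $3\times3$ market it needs $\Omega(1/\epsilon)$ rounds for all stepsize sequences in $[0,1)$ (Proposition 1). Such markets are exceptional. Under randomly perturbed valuations, a schedule fixed in advance reaches error $\epsilon$ in $O(\log(1/\epsilon))$ rounds with high probability (Theorem 2 and Corollary 2). Finally, we extend the main convergence bound to quasi-linear utilities (Theorem 3).

**Notation.** We write $[m]=\{1,\dots,m\}$, $e_\ell$ for a standard basis vector, and $\|\cdot\|$ for the Euclidean norm. Logarithms are natural, and $\log$ and $\exp$ act coordinatewise. We put $[a]_0^W=\min\{W,\max\{0,a\}\}$ and $w(S)=\sum_{j\in S}w_j$.

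## 2 Related Work

**Convergence of tâtonnement.** Codenotti, McCune, and Varadarajan (2005) give a bound polynomial in $1/\epsilon$ for gross substitutes markets with unique demands. The rates of Cole and Fleischer (2008), Cheung, Cole, and Devanur (2013), and Goktas, Zhao, and Greenwald (2023) do not cover linear utilities, whose elasticity is unbounded. Cole and Tao (2019) allow linear buyers under a large-market assumption and reach a neighborhood of equilibrium.

The closest results are those of Nan, Gao, and Kroer and of Chen, Jiang, and So. The latter work in logarithmic prices, as we do. They also recover the exact equilibrium, by a procedure that reads the valuations once the error is below an instance-dependent gap.

| Process | Paper | Rounds for price error $\epsilon$ |
|---|---|---|
| Additive | Nan, Gao, and Kroer | $\tilde O(\epsilon^{-2})$ |
| Accelerated, smoothed demand | Chen, Jiang, and So | $\tilde O(\epsilon^{-1})$ |
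| Multiplicative, worst case | Proposition 1 | $\Omega(\epsilon^{-1})$ |
| Multiplicative, perturbed valuations | Corollary 2 | $O(\log(1/\epsilon))$ |
| **With settlement, every market** | **Corollary 1** | $O(\log^4(1/\epsilon))$ |

*Table 1: Decentralized price adjustment in LFMs. Factors depending on the market are omitted.*

**Centralized algorithms.** Bei, Garg, and Hoefer (2019) obtain a $\log(1/\epsilon)$ dependence from demand queries, even in exchange markets. Their auctioneer compares the surpluses of all items and, for linear utilities, needs ties to be broken jointly across buyers. They ask for "efficient tâtonnement algorithms that avoid global tie-breaking and full-information rounding." Corollary 1 gives such an algorithm for LFMs, in the observation models above.

Our analysis borrows from scaling algorithms. Relaxed optimality in the sense of Section 4 goes back to Bertsekas (1988). Garg and Kapoor (2006) use proximity of approximate equilibrium prices to scale prices, and Orlin (2010) scales money.

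**First-order methods.** Garber and Hazan (2016) obtain linear convergence over polytopes by re-optimizing a shrinking part of the current solution. Their method selects that part using global information, which our sellers lack.

Multiplicative tâtonnement is the Frank–Wolfe method for Shmyrev's (2009) program, and Proposition 1 is a zigzagging bound in the tradition of Canon and Cullum (1968). Under strict complementarity, Wirth, Kerdreux, and Pokutta (2023) prove an $O(1/t^2)$ objective gap for predetermined Frank–Wolfe stepsizes. Theorem 2 uses the geometric stepsizes of Goffin (1977). Like Davis and Jiang (2022), it treats smooth and nonsmooth directions separately. Lemma 5 is an isolation argument in the style of Beier and Vöcking (2006).

## 3 Linear Fisher Markets and Tâtonnement

**Linear Fisher markets.** Each item has unit supply and its own seller. Budgets $B_i>0$ are scaled to sum to $1$, and $B_{\min}$ is the smallest. The valuation matrix $v\ge0$ has no zero row or column. At log-prices $y=\log p$, the *slack* of item $j$ for buyer $i$ is

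$$\rho_{ij}(y)=\max_{j'}(\log v_{ij'}-y_{j'})-(\log v_{ij}-y_j)\in[0,\infty].$$

It vanishes exactly on her *maximum bang-per-buck* (MBB) items. If $v_{ij}>0$, then $\rho_{ij}$ is finite, convex, and $2$-Lipschitz in $\|\cdot\|_\infty$. Sums involving slacks range over these pairs only.

A *spending* of a budget vector $A$ is a matrix $b\ge0$ with row sums $A_i$. Its *revenue* is $s(b)_j=\sum_i b_{ij}$. It is a *demand* at $y$ if $b_{ij}>0$ implies $\rho_{ij}(y)=0$. In all our upper bounds, an adversary may choose the demand in each round.

Prices $p^*$ are an *equilibrium* if some demand $b^*$ of $B$ at $y^*=\log p^*$ has $s(b^*)=p^*$. Equilibrium prices exist and are unique and positive (Eisenberg and Gale 1959). Buyer $i$ could obtain utility $B_iv_{ij}/p_j^*$ from item $j$, and her equilibrium utility is at most $\|v_i\|_1$. Hence

$$B_iv_{ij}/\|v_i\|_1\le p_j^*\le1\qquad\text{for all }i,j.\tag{1}$$

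**Tâtonnement.** The excess demand is $z_j=s(b)_j/p_j-1$. The *additive*, *multiplicative*, and *entropic* rules replace $p_j$ in round $t$ by, respectively,

$$p_j+\eta_tz_j,\qquad p_j(1+\eta_tz_j),\qquad p_je^{\eta_tz_j}.$$

**Payment schedules.** In our process, buyer $i$ has *open budget* $A_i^k$ after $k$ settlements. Let $\Lambda_k=(1-\frac1{2m})^k$. We consider two schedules.

- *Proportional:* $A_i^k=\Lambda_kB_i$, with $W_k=\Lambda_k$ and an integer $\kappa\ge1/B_{\min}$.
- *Capped:* $A_i^k=\min\{B_i,\Lambda_k\}$, with $W_k=n\Lambda_k$ and $\kappa=2n$.

Both have $A^0=B$ and satisfy

$$\sum_iA_i^k\le W_k\le n\Lambda_k,\qquad 0\le A_i^k-A_i^{k+1}\le\frac{A_i^k}{2m},\qquad A_i^{k+1}<A_i^k\ \Rightarrow\ A_i^k\ge\frac{W_k}{\kappa}.\tag{2}$$

For the last property under the capped schedule, note that a buyer whose open budget falls has $B_i>\Lambda_{k+1}\ge\Lambda_k/2$.

The proportional schedule needs only the usual feedback of tâtonnement. Buyers respond with their full budgets, and a seller multiplies her revenue by $\Lambda_k$, or by $\Lambda_k-\Lambda_{k+1}$ at a settlement. Under the capped schedule, buyers bid with their open budgets. Alternatively, if each buyer orders one item per round, its seller can read $B_i$ from the order and rescale it herself.

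**Tâtonnement with settlement.** Fix an integer

$$L\ge\log\max\{4n,\ 1/B_{\min},\ 1/\min_jp_j^*\}.$$

By (1), a crude bound on the data suffices to choose it. We call a round a *day*. The process runs in epochs $h=0,1,\dots$, with parameters

$$\delta=2^{-h}L,\qquad K=2m(3L+h),\qquad \tau=\frac{\delta}{8mK},\qquad \eta=\frac{\tau}{2m^2\kappa},\qquad N=\Big(\frac{2\delta}{\eta}\Big)^2=(32m^3\kappa K)^2.$$

Epoch $h$ has opening prices $P^h$, where $P^0=(1,\dots,1)$. Seller $j$ sets her *settled revenue* $c_j$ to zero and runs the following *session* for $k=0,\dots,K-1$.

1. **Open.** Set $y_j^0=\log P_j^h$.
2. **Adjust.** For $t=0,\dots,N-1$, run a week of $m$ days. Post the log-price $y_j^t-\tau$ on day $j$ and $y_j^t$ on the other days. Let $s_j^t$ be the average daily amount offered for item $j$ from the budgets $A^k$. Update
$$y_j^{t+1}=y_j^t+\frac{\eta}{W_k}\Big(s_j^t-\big[e^{y_j^t}-c_j\big]_0^{W_k}\Big).\tag{3}$$
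3. **Settle.** For one day, post the log-price $\bar y_j=\frac1N\sum_{t=0}^{N-1}y_j^t$. Each buyer $i$ pays $A_i^k-A_i^{k+1}$ toward MBB items of her choice. Add the amount received to $c_j$.

After the last session, she sets $P_j^{h+1}=c_j$. Payments are book entries, and they are cancelled when the next epoch starts.

Rule (3) raises a price when the money offered exceeds the unpaid value of the item. Sellers share the calendar and the parameters, and exchange no messages. Locality alone would be a weak requirement, since sellers with a common customer could use extreme prices as a code. Here all sellers follow the same excess-demand rule on a predetermined schedule, and the entire sequence of posted prices converges.

## 4 Convergence of Tâtonnement with Settlement

We first show that approximate equilibria of a partly settled market lie close together. Next we use the discounts to identify payments that are safe to settle, and show that rule (3) finds such payments. Together these facts imply that each epoch halves the error bound. Omitted proofs are in Appendix A.

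**Stability of partly settled markets.** A *partly settled market* $(A,c)$ has open budgets $A>0$ and settled revenues $c\ge0$. We call $y$ a *$\tau$-equilibrium* of $(A,c)$ if some spending $b$ of $A$ satisfies

$$e^y=c+s(b),\qquad b_{ij}>0\ \Rightarrow\ \rho_{ij}(y)\le\tau.$$

Thus the market clears exactly, and only the buyers' choices are approximate.

**Lemma 1.** *Any two $\tau$-equilibria $y,y'$ of $(A,c)$ satisfy $\|y-y'\|_\infty\le2m\tau$.*

A *weekly equilibrium* of $(A,c)$ consists of log-prices $y^\circ$ and, for each day $\ell\in[m]$, a demand $b^{\circ\ell}$ of $A$ at $y^\circ-\tau e_\ell$, such that

$$e^{y^\circ}=c+s(b^\circ),\qquad\text{where }b^\circ=\frac1m\sum_\ell b^{\circ\ell}.$$

**Lemma 2.** *Every partly settled market has a weekly equilibrium, and its log-prices form a $\tau$-equilibrium with spending $b^\circ$.*

**Safe payments.** If payments $\hat b$ satisfy $\hat b\le b^\circ$ entrywise, then $y^\circ$ remains a $\tau$-equilibrium after they are settled. Sellers do not know $b^\circ$, and some of its entries may be zero or exponentially small. The discounts let them avoid those entries. Define the convex, nonnegative function

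$$\Gamma(y)=\frac1m\sum_\ell\sum_{i,j}b_{ij}^{\circ\ell}\,\rho_{ij}(y-\tau e_\ell).$$

**Lemma 3.** *Let $\tau>0$. If $\Gamma(y)\le\tau A_i/(2m)$, then every MBB item $j$ of buyer $i$ at $y$ satisfies $b_{ij}^\circ\ge A_i/(2m)$.*

*Proof.* Since $j$ is MBB at $y$, every other item has slack at least $\tau$ for buyer $i$ at $y-\tau e_j$. Keeping only the terms of $\Gamma$ that belong to buyer $i$ and day $j$ gives

$$\Gamma(y)\ge\frac{\tau}{m}\big(A_i-b_{ij}^{\circ j}\big).$$

Hence $b_{ij}^{\circ j}\ge A_i/2$, and $b_{ij}^\circ\ge b_{ij}^{\circ j}/m\ge A_i/(2m)$. ∎

The hypothesis asks only for moderate accuracy relative to $\tau$ and the open budget. The conclusion is an exact inequality, so the optimization error of a session creates no clearing error for later sessions.

**Progress within a session.** The adjustment steps reach the accuracy that Lemma 3 requires.

**Lemma 4.** *Consider session $k$, with settled revenues $c$, and fix a weekly equilibrium of $(A^k,c)$. If $\|y^0-y^\circ\|_\infty\le2\delta$, then*

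$$\Gamma(\bar y)\le\frac{\tau W_k}{2m\kappa}\qquad\text{and}\qquad\|y^t-y^\circ\|\le\sqrt{8m}\,\delta\quad(0\le t\le N).$$

**Polynomial-time convergence.** By Lemmas 3 and 4, each settlement preserves a $\tau$-equilibrium. By Lemma 1, the weekly equilibrium then moves by at most $2m\tau$ per session, or $\delta/4$ per epoch. At the end of the epoch almost all the money is settled, so $c$ reveals the prices of that equilibrium.

**Theorem 1.** *Run tâtonnement with settlement in any LFM, with either schedule and arbitrary tie-breaking. For every epoch $h$, with $\delta=2^{-h}L$:*

*(i) The opening prices satisfy $\|\log P^h-y^*\|_\infty\le\delta$.*

*(ii) Every price vector $p$ posted in the epoch satisfies $\|\log p-y^*\|_\infty\le4\sqrt m\,\delta$.*

*(iii) Divide each item among the buyers in proportion to their payments during the epoch. This allocation clears the market, is affordable at $P^{h+1}$, and gives every buyer at least $1-3\delta$ times the best utility she can afford at $P^{h+1}$.*

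**Corollary 1.** *For every $\epsilon\in(0,1/2]$, all prices posted after $O(\kappa^2m^{10}(L+\log(1/\epsilon))^4)$ days satisfy $\|\log p-y^*\|_\infty\le\epsilon$.*

*Suppose also that the valuations and the unscaled budgets are integers at most $U$. Then $L=O(\log(2nmU))$ is admissible. With this choice, after $O(\kappa^2m^{14}\log^4(2nmU))$ days, each seller obtains her exact equilibrium price by rounding her opening price to the nearest fraction with denominator at most $nmU^m$.*

**A slow-convergence example and discussion.** Tuning the stepsizes of a classical rule does not give the same guarantee. Take three buyers with valuations $(1,1,0)$, $(1,1,0)$, and $(1,1,1)$. In this example only, we use unit budgets, so that $p^*=(1,1,1)$. Each buyer chooses her MBB item of smallest index.

**Proposition 1.** *Start from $p^0=(1.05,1,0.95)$. For all stepsizes $\eta_t\in[0,1)$ and all $T$, multiplicative tâtonnement satisfies*

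$$\|p^T-p^*\|_\infty\ge\frac1{10T+35}.$$

*The additive and entropic rules satisfy the same bound for all $\eta_t\ge0$, provided $p^0,\dots,p^T\in[0.9,1.1]^3$.*

Theorem 1 counts rounds, and it assumes a common clock and exact arithmetic. We have not optimized its exponents and make no claim of practical speed. We leave open whether a similar process works in exchange markets, and whether total demand at the original budgets suffices without a polynomial dependence on $1/B_{\min}$.

## 5 Classical Tâtonnement in Generic Markets

In the example above, the third buyer is indifferent to items that she does not buy at equilibrium. Without such degeneracy, the multiplicative rule is fast. The proofs are in Appendix B.

**Linear convergence under a margin.** An LFM has *margin* $\gamma>0$ if some equilibrium spending $b^*$ satisfies, for every pair $(i,j)$,

$$b_{ij}^*\ge\gamma\qquad\text{or}\qquad\rho_{ij}(y^*)\ge\gamma.$$

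**Theorem 2.** *Suppose the market has margin $\gamma$. Let $0<\eta\le\gamma^4/128$, and let $T\ge2\lceil\eta^{-1}\log(1/\eta)\rceil$ be an integer. Run multiplicative tâtonnement from any positive prices summing to $1$, with*

$$\eta_t=\eta\quad(t<2T),\qquad\eta_t=\eta(1-\eta)^{t-2T}\quad(2T\le t<3T).$$

*Then $\max_j|p_j^{3T}/p_j^*-1|\le(1-\eta)^T$.*

This bound has no additive error term, and $\eta$ does not depend on the target accuracy. The constant steps find the total price of each connected group of items. The decaying steps then find the price ratios within the groups.

**Smoothed complexity.** Let an adversary choose the budgets and the set of nonzero valuations. Draw these valuations independently from adversarial densities on $[0,1]$ that are bounded by $\phi$.

**Lemma 5.** *For every $\zeta\in(0,1)$, with probability at least $1-\zeta$ the market has margin*

$$\gamma=\frac{B_{\min}\zeta^2}{12n^2m^3\phi^2}.$$

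Taking $\eta=\gamma^4/128$ in Theorem 2 gives the following.

**Corollary 2.** *With probability at least $1-\zeta$, multiplicative tâtonnement reaches relative price error $\epsilon\in(0,1/2]$ in*

$$\operatorname{poly}(n,m,\phi,1/B_{\min},1/\zeta)\cdot\log(1/\epsilon)$$

*rounds, using stepsizes that do not depend on the valuations.*

## 6 Quasi-Linear Fisher Markets

A quasi-linear buyer maximizes $\sum_j(v_{ij}-p_j)x_{ij}$ over affordable bundles $x_i\ge0$. We scale budgets and valuations together so that $\sum_iB_i=1$.

**Money as an item.** Represent kept money by an item $0$ with $v_{i0}=1$, fixed log-price $y_0=0$, and no clearing condition. Slacks and spendings now include this item. No seller can discount money, but raising every other log-price by $\tau$ produces the same slacks. We therefore add a day $0$ to each week, on which every seller posts $y_j^t+\tau$. We also replace $m$ by $m+1$ in all parameters and weekly averages.

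**Convergence analysis.** The analogue of (1) is $B_iv_{ij}/(\|v_i\|_1+B_i)\le p_j^*\le1$, so $L$ can again be logarithmic in the data. Appendix C proves the following.

**Theorem 3.** *In every quasi-linear Fisher market, the modified process satisfies parts (i) and (ii) of Theorem 1 and the first assertion of Corollary 1, with $m+1$ in place of $m$.*

# Appendices

## A Proofs in Section 4

**Proof of Lemma 1.** Let $b,b'$ be the corresponding spendings, and put $d=y-y'$. Suppose $\max_jd_j>2m\tau$. List $0$ and the positive coordinates of $d$ in increasing order. Some two consecutive entries differ by more than $2\tau$. Hence there is a $\theta\ge0$ such that $S=\{j:d_j>\theta\}$ is nonempty and $d_j>\theta+2\tau$ on $S$.

If $b_{ij}>0$ and $b'_{ij'}>0$, then

$$\log v_{ij}-y_j\ge\log v_{ij'}-y_{j'}-\tau,\qquad\log v_{ij'}-y'_{j'}\ge\log v_{ij}-y'_j-\tau.$$

Adding gives $d_j\le d_{j'}+2\tau$, so $j\in S$ implies $j'\in S$. Thus a buyer who spends anything on $S$ under $b$ spends her whole open budget on $S$ under $b'$. Therefore

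$$\sum_{j\in S}e^{y_j}=c(S)+s(b)(S)\le c(S)+s(b')(S)=\sum_{j\in S}e^{y'_j}.$$

This contradicts $d>0$ on $S$. Exchanging $y$ and $y'$ completes the proof. ∎

**Proof of Lemma 2.** Consider the finite convex function

$$F(y)=\sum_j(e^{y_j}-c_jy_j)+\frac1m\sum_\ell\sum_iA_i\max_j\big(\log v_{ij}-y_j+\tau\mathbf 1[j=\ell]\big).$$

Bound each maximum below by the average over the items with $v_{ij}>0$. Since $A>0$ and every item is wanted, this gives $F(y)\ge\sum_j(e^{y_j}-w_jy_j)-C$ for some $w>0$ and some constant $C$. Hence $F$ is coercive and has a minimizer $y^\circ$.

The subgradients of the sum over $i$ for day $\ell$ are the vectors $-s(b)$, where $b$ is a demand of $A$ at $y^\circ-\tau e_\ell$. So $0\in\partial F(y^\circ)$ is exactly the weekly equilibrium condition. Finally, an item that is MBB at $y^\circ-\tau e_\ell$ has slack at most $\tau$ at $y^\circ$. ∎

**Proof of Lemma 4.** Write $W=W_k$ and $s^\circ=s(b^\circ)$. Let $b^\ell$ be the demand on day $\ell$ of week $t$. The difference

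$$\rho_{ij}(y^t-\tau e_\ell)-\rho_{ij}(y^\circ-\tau e_\ell)$$

equals $y_j^t-y_j^\circ$ plus a term independent of $j$. Since $b^\ell$ and $b^{\circ\ell}$ have the same row sums,

$$\begin{aligned}
\langle s(b^{\circ\ell})-s(b^\ell),\,y^t-y^\circ\rangle
&=\sum_{i,j}(b_{ij}^{\circ\ell}-b_{ij}^\ell)\big(\rho_{ij}(y^t-\tau e_\ell)-\rho_{ij}(y^\circ-\tau e_\ell)\big)\\
&\ge\sum_{i,j}b_{ij}^{\circ\ell}\rho_{ij}(y^t-\tau e_\ell).
\end{aligned}$$

The inequality holds because slacks are nonnegative and each demand has zero slack at its own prices. Averaging over $\ell$ gives

$$\langle s^t-s^\circ,\,y^t-y^\circ\rangle\le-\Gamma(y^t).\tag{4}$$

Put $r_j(y)=[e^{y_j}-c_j]_0^W$. By (2), $0\le s_j^\circ\le W$, so $r(y^\circ)=s^\circ$. Each $r_j$ is nondecreasing in $y_j$, so $\langle r(y^t)-s^\circ,\,y^t-y^\circ\rangle\ge0$. Also $|s_j^t-r_j(y^t)|\le W$. Using these facts and (4) in (3), we obtain

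$$\|y^{t+1}-y^\circ\|^2\le\|y^t-y^\circ\|^2-\frac{2\eta}{W}\Gamma(y^t)+m\eta^2.$$

Now $\|y^0-y^\circ\|^2\le4m\delta^2=Nm\eta^2$. Summing shows that $\|y^t-y^\circ\|^2\le8m\delta^2$ for $t\le N$. With the convexity of $\Gamma$, it also shows that

$$\Gamma(\bar y)\le\frac1N\sum_{t=0}^{N-1}\Gamma(y^t)\le mW\eta=\frac{\tau W}{2m\kappa}.\qquad∎$$

**Proof of Theorem 1.** Part (i) holds for $h=0$ because $e^{-L}\le p_j^*\le1$. Assume it holds for $h$. We prove (ii) and (iii) for $h$, and (i) for $h+1$.

*Tracking an equilibrium.* Let $c^k$ be the settled revenues after $k$ sessions. For $0\le k<K$, choose a weekly equilibrium of $(A^k,c^k)$, with log-prices $y^{(k)}$ and average spending $b^{(k)}$. Put $y^{(-1)}=y^*$. We claim that for $0\le k\le K$,

$$y^{(k-1)}\text{ is a }\tau\text{-equilibrium of }(A^k,c^k),\qquad\|y^{(k-1)}-y^*\|_\infty\le2m\tau k.\tag{5}$$

This is true for $k=0$, since $(A^0,c^0)=(B,0)$. Suppose it holds for some $k<K$. Lemmas 1 and 2 give $\|y^{(k)}-y^{(k-1)}\|_\infty\le2m\tau$, and hence

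$$\|y^{(k)}-y^*\|_\infty\le2m\tau(k+1)\le\delta/4.\tag{6}$$

By (i), the session starts within $2\delta$ of $y^{(k)}$, so Lemma 4 applies.

Let $\hat b$ be the payments on the settlement day, and suppose $\hat b_{ij}>0$. Then $j$ is MBB for $i$ at $\bar y$. By (2), $A_i^k\ge W_k/\kappa$, so $\Gamma(\bar y)\le\tau A_i^k/(2m)$. Lemma 3 and (2) now give

$$\hat b_{ij}\le A_i^k-A_i^{k+1}\le\frac{A_i^k}{2m}\le b_{ij}^{(k)}.\tag{7}$$

Thus $b^{(k)}-\hat b$ is a spending of $A^{k+1}$, supported on pairs with slack at most $\tau$ at $y^{(k)}$. Moreover,

$$c^{k+1}+s(b^{(k)}-\hat b)=c^k+s(b^{(k)})=e^{y^{(k)}}.$$

Together with (6), this proves (5) for $k+1$.

*Posted prices.* By Lemma 4 and (6), every log-price vector posted in the epoch is within $\sqrt{8m}\,\delta+\tau+\delta/4\le4\sqrt m\,\delta$ of $y^*$ in $\|\cdot\|_\infty$. This proves (ii).

*The next opening prices.* Let $y=y^{(K-1)}$. By (5) and (2),

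$$e^{y_j}-W_K\le c_j^K\le e^{y_j}.$$

Since $4n\le e^L$ and $L\ge1$,

$$W_K\le ne^{-K/(2m)}=ne^{-3L-h}\le\frac\delta4e^{-2L}.\tag{8}$$

By (6) and $\delta\le L$, we have $e^{y_j}\ge e^{-5L/4}$. Consequently,

$$W_Ke^{-y_j}\le\frac\delta4e^{-\delta/4}\le1-e^{-\delta/4}.$$

So $P^{h+1}=c^K$ is positive and $\|\log P^{h+1}-y\|_\infty\le\delta/4$. With (6), this gives $\|\log P^{h+1}-y^*\|_\infty\le\delta/2$, which is (i) for $h+1$.

*The allocation.* The payments for item $j$ total $P_j^{h+1}$. So the allocation clears the market and costs buyer $i$ exactly $B_i-A_i^K$. By (8), $A_i^K\le\delta B_i$.

By (7), a pair paid in session $k$ has slack at most $\tau$ at $y^{(k)}$. Since $\|y^{(k)}-\log P^{h+1}\|_\infty\le3\delta/4$, its slack at $\log P^{h+1}$ is at most $\tau+3\delta/2\le2\delta$. For $\delta<1/3$, buyer $i$ therefore gets at least $(1-\delta)e^{-2\delta}\ge1-3\delta$ times her best affordable utility. For larger $\delta$ the utility claim is trivial. ∎

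**Proof of Corollary 1.** Epoch $h$ lasts $K(mN+1)=O(\kappa^2m^{10}(L+h)^3)$ days. By Theorem 1(ii), the error is at most $\epsilon$ from epoch $H=\lceil\log_2(4\sqrt mL/\epsilon)\rceil$ onward. Since $m\le1/\min_jp_j^*\le e^L$, we have $H=O(L+\log(1/\epsilon))$. Summing the epoch lengths proves the first assertion.

For integer data, $B_{\min}\ge1/(nU)$, and (1) gives $p_j^*\ge1/(nmU^2)$. This justifies the choice of $L$.

Take a connected component of the support graph of $b^*$, with buyers $I$ and items $C$. Then $p^*(C)=B(I)$, a fraction with denominator at most $nU$. Two items bought by the same buyer have a price ratio that is a quotient of integers in $[1,U]$. Choose a spanning tree on $C$ made of such pairs. Clearing denominators along it shows that the prices in $C$ are proportional to positive integers at most $U^{m-1}$. Hence each $p_j^*$ has denominator at most $Q=nmU^m$.

Distinct fractions with denominators at most $Q$ differ by at least $Q^{-2}$. Once $\delta\le1/(5Q^2)$, Theorem 1(i) gives $|P_j^h-p_j^*|\le2\delta<1/(2Q^2)$, so rounding is exact. This happens after $O(m\log(2nmU))$ epochs, and summing their lengths gives the stated bound. ∎

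**Proof of Proposition 1.** Let $q=\log p$ for the entropic rule and $q=p$ otherwise. Define

$$E=\max\{q_1-q_3,0\}+\max\{q_2-q_3,0\}.$$

Initially $E\ge0.15$. Use primes for the next round. We show that $E'\ge E-2EE'$. This implies $E'>0$ and $1/E'\le1/E+2$, so $E\ge1/(2T+7)$ in round $T$. The proposition follows because $E\le5\|p-p^*\|_\infty$ under its hypotheses.

The first two buyers choose the same item. The third chooses either that item or item 3. By the symmetry of $E$, assume that the first two choose item 1. There are two cases:

- (a) $s=(2,0,1)$ and $p_3\le p_1\le p_2$, so $E=q_1+q_2-2q_3$.
- (b) $s=(3,0,0)$ and $p_1\le p_3$, so $E=\max\{q_2-q_3,0\}$.

*Multiplicative rule.* Here $p'=(1-\eta_t)p+\eta_ts$. The prices always sum to $3$, and $p_3\le1$. In both cases $E'\ge(1-\eta_t)E$. In case (a), $E'\ge p_1'-p_3'\ge\eta_t$. In case (b), $E'\ge p_1'+p_2'-2p_3'=3(1-p_3')\ge3\eta_t$. Hence $E'\ge E-EE'$.

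*Additive and entropic rules.* Here $q'=q+\eta_tz$. In case (b), $z_2=z_3=-1$, so $E'\ge E$. In case (a), the price range gives $1/p_3-1/p_1\le1.25(q_1-q_3)\le1.25E/2$. Thus

$$E'\ge q_1'+q_2'-2q_3'=E-2\eta_t(1/p_3-1/p_1)\ge(1-1.25\eta_t)E.$$

Also $E'\ge q_1'-q_3'\ge\eta_t(2/p_1-1/p_3)\ge0.7\eta_t$. Together these give $E'\ge E-2EE'$. ∎

## B Proofs in Section 5

**Proof of Theorem 2.** Let $b^t$ be the demand in round $t$, and let $s^t=s(b^t)$. The update is $p^{t+1}=(1-\eta_t)p^t+\eta_ts^t$, so prices stay positive and sum to $1$. Every positive entry of $b^*$ is at least $\gamma$. Hence $\gamma\le p_j^*\le1$.

Partition the items into *groups* according to the connected components of the support graph of $b^*$. Define

$$u_j^t=\frac{p_j^t}{p_j^*}-1,\qquad V_t=\sum_jp_j^*(u_j^t)^2,$$

and let $\omega_t$ be the largest difference $u_j^t-u_{j'}^t$ within a group.

*A descent inequality.* If $b_{ij}^t>0$ and $b_{ij'}^*>0$, the two MBB inequalities give $u_j^t\le u_{j'}^t$. Let $S_i$ be the support of row $i$ of $b^*$. Then

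$$\sum_j(b_{ij}^t-b_{ij}^*)u_j^t\le-\sum_jb_{ij}^*\Big(u_j^t-\min_{S_i}u^t\Big)\le-\gamma\Big(\max_{S_i}u^t-\min_{S_i}u^t\Big).$$

Any two items of a group are joined by a path through distinct buyers. Summing over $i$ therefore gives $\langle s^t-p^*,u^t\rangle\le-\gamma\omega_t$.

Every $w\ge0$ with sum $1$ satisfies $\sum_j(w_j-p_j^*)^2/p_j^*=\sum_jw_j^2/p_j^*-1\le1/\gamma$. Expanding $V_{t+1}$ and using $2(1-\eta_t)\ge1$, we get

$$V_{t+1}\le(1-\eta_t)^2V_t-\eta_t\gamma\omega_t+\eta_t^2/\gamma.\tag{9}$$

*The total price of a group.* Inequality (9) implies $V_{t+1}\le(1-\eta_t)V_t+\eta_t\eta/\gamma$, and $V_0\le1/\gamma$. Let $t_0=\lceil\eta^{-1}\log(1/\eta)\rceil$, so that $(1-\eta)^{t_0}\le\eta$. For all $t\ge t_0$,

$$V_t\le2\eta/\gamma\le\gamma^3/64,\qquad\|u^t\|_\infty\le\sqrt{V_t/\gamma}\le\gamma/8.$$

Then $\|\log p^t-y^*\|_\infty\le\gamma/4$, so every pair outside the support of $b^*$ has slack at least $\gamma/2$. Buyers therefore spend only within their own components, and $s^t(C)=p^*(C)$ for every group $C$.

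Let $\mu_C^t=p^t(C)/p^*(C)-1$, a weighted average of $u^t$ over $C$. For $t\ge t_0$ we obtain the exact recursion $\mu_C^{t+1}=(1-\eta_t)\mu_C^t$. Since $T\ge2t_0$, for $t\ge2T$ we have

$$|\mu_C^t|\le\frac\gamma8(1-\eta)^{2T-t_0}\le\frac\gamma{16}(1-\eta)^T.\tag{10}$$

*Prices within a group.* For $2T\le t\le3T$, put $R_t=\frac\gamma8(1-\eta)^{t-2T}$ and $D_t=\sqrt{V_t}$. We show by induction that $D_t\le R_t$. This holds at $t=2T$, because $V_{2T}\le\gamma^3/64$.

By (10), $D_t\le\|u^t\|_\infty\le\omega_t+R_t/2$. Since $\eta_t=8\eta R_t/\gamma$, inequality (9) gives

$$D_{t+1}^2\le D_t^2-8\eta R_t(D_t-R_t/2)+64\eta^2R_t^2/\gamma^3.$$

The right side is convex in $D_t$. As $8\eta\le1$, its maximum on $[0,R_t]$ is attained at $R_t$. Hence

$$D_{t+1}^2\le R_t^2(1-4\eta+64\eta^2/\gamma^3)\le R_t^2(1-2\eta)\le R_{t+1}^2.$$

Finally, $\|u^{3T}\|_\infty\le R_{3T}/\sqrt\gamma\le(1-\eta)^T$. ∎

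**Proof of Lemma 5.** Put $\nu=\zeta/(2nm\phi)$ and $\underline p=B_{\min}\nu/m$, so that $\gamma=\nu\underline p/3$. Call a pair $(i,j)$ *bad* if some equilibrium $(p,b)$ has all prices at least $\underline p$, $b_{ij}<\gamma$, and $\rho_{ij}(\log p)<\gamma$. Pairs with zero valuation are never bad.

Fix all valuations except $v_{ij}$. Suppose that two values $a,a'\in(0,1]$ of $v_{ij}$ both make the pair bad, with equilibria $(p,b)$ and $(p',b')$. Put $d=\log p-\log p'$. We claim that $\|d\|_\infty\le\gamma/\underline p$.

Suppose $\max d>0$, and let $S$ be the set of maximizers. Obtain $\tilde b,\tilde b'$ from $b,b'$ by setting the entry $(i,j)$ to zero. If $\tilde b_{i'j'}>0$ and $\tilde b'_{i'j''}>0$, the two valuations involved are the same in both markets. The MBB inequalities then give $d_{j'}\le d_{j''}$.

Let $I$ be the set of buyers who spend on $S$ under $\tilde b$. By the last inequality, all their spending under $\tilde b'$ is on $S$. With $\sigma=\mathbf 1[j\in S]-\mathbf 1[i\in I]$, it follows that

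$$p(S)\le B(I)+\sigma b_{ij},\qquad p'(S)\ge B(I)+\sigma b'_{ij}.$$

Thus $\underline p\max d\le(e^{\max d}-1)p'(S)=p(S)-p'(S)\le\gamma$. Exchanging the two markets proves the claim.

Since $b_{ij}<\gamma\le B_i$, buyer $i$ has an MBB item other than $j$. Therefore

$$\log a=\log p_j+\max_{j'\ne j}\log(v_{ij'}/p_{j'})-\rho_{ij}(\log p),$$

and the same identity holds in the second market. Consequently,

$$|a-a'|\le|\log a-\log a'|\le2\gamma/\underline p+\gamma\le\nu.$$

So each pair is bad with probability at most $\phi\nu$. Each random valuation is also below $\nu$ with probability at most $\phi\nu$. With probability at least $1-2nm\phi\nu=1-\zeta$, none of these events occurs. In that case (1) gives $p_j^*\ge\underline p$ for all $j$, and the absence of bad pairs means that the market has margin $\gamma$. ∎

## C Proofs in Section 6

**Proof of Theorem 3.** Regard log-price vectors as having a fixed coordinate $y_0=0$, and impose the clearing equations only for $j\in[m]$. Slacks do not change when a constant is added to all $m+1$ coordinates. Hence the demands on day $0$ are exactly the demands at $y-\tau e_0$. We check each step of the analysis, with $m+1$ in place of $m$.

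- In Lemma 1, $d_0=0$, so $0\notin S$. The proof uses clearing only on $S$.
- In Lemma 2, the first sum in $F$ runs over $[m]$, while the maxima and the days include $0$. The same lower bound makes $F$ coercive in $(y_1,\dots,y_m)$, and its optimality condition is clearing on $[m]$.
- Lemma 3 applies to item $0$ through day $0$.
- In Lemma 4, coordinate $0$ contributes nothing to (4), because $y_0^t=y_0^\circ=0$. The remaining steps concern only the sellers' coordinates.

In the proof of Theorem 1, a payment to item $0$ is money that the buyer sets aside. Inequality (7) holds for these payments too, so the induction (5) is unchanged. The bounds on the posted and opening prices follow as before, since day $0$ changes each posted log-price by $\tau$. Finally, $\sum_jp_j^*\le1$ still gives $m\le e^L$, so the count of days in Corollary 1 also holds. ∎
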